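\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros under repeated integration]{Zeros of polynomials and entire functions under repeated integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the zeros of the $k$-fold integral of a polynomial of degree $n$ when both $k$ and $n$ are large, answering questions of Lawless. The approximation known for fixed degree holds in distribution, uniformly over all polynomials, exactly when $n=o(k)$. When $n\asymp\sqrt k$, a heat flow appears on the scale $1/n$. For a broad class of random roots, without symmetry assumptions, we identify the limiting distribution whenever $k/n\to t\in(0,\infty]$. For analytic functions, we show that the fixed-degree limit persists precisely for exponential type, and we find its exact domain of validity.
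\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The Riemann--Liouville integral of order $k>0$ is
\[ I^kf(z):=\frac1{\Gamma(k)}\int_0^z(z-w)^{k-1}f(w)\,dw . \]
For integer $k$, this is the result of integrating $k$ times from the origin. If $f(z)=\sum_j a_jz^j$, then $I^kf(kz)=(kz)^kJ_kf(z)/\Gamma(k+1)$, where
\begin{equation}\label{eq:J}
J_kf(z):=\int_0^k\Big(1-\frac sk\Big)^{k-1}f(sz)\,ds=\sum_j j!\,a_j\gamma_j(k)z^j
\end{equation}
and $\gamma_j(k):=\prod_{i=1}^j(1+i/k)^{-1}$. Thus, after the factor $z^k$ is removed, the zeros of $I^kf$ are $k$ times those of $J_kf$. Since $\gamma_j(k)\to1$ as $k\to\infty$, we also set
\[ Lf(z)=J_\infty f(z):=\sum_j j!\,a_jz^j . \]
For a polynomial $P$, we have $LP(z)=\int_0^\infty e^{-s}P(sz)\,ds$.

If the degree $n$ of $P$ is fixed, the zeros of $J_kP$ converge to those of $LP$. This fixed-degree regime is studied by Lawless \cite{Law}. In Section 14 of that paper, he leaves open the zero asymptotics for $n\asymp\sqrt k$ and the conditions under which the limit extends to analytic inputs, and he notes the lack of a statement uniform in the degree. The difficulty is visible in the coefficients: for $n\asymp\sqrt k$, the factor $\gamma_n(k)\approx e^{-n^2/2k}$ no longer tends to $1$.

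Our first result is a uniform statement that reaches well past this range. We write $\mu_F$ for the \textbf{empirical root measure} of a polynomial $F$, which gives mass $1/\deg F$ to each zero, counted with multiplicity. For a $C^2$ function $\varphi$ on the Riemann sphere, let $\|\varphi\|:=\sup_z(1+|z|^2)^2|\Delta\varphi(z)|$.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that, for every polynomial $P$ of degree $n\ge1$, every real $k\ge4n$, and every $C^2$ function $\varphi$ on the sphere,
\[ \left|\int\varphi\,d\mu_{J_kP}-\int\varphi\,d\mu_{LP}\right|\le C\|\varphi\|\left(\frac1{\sqrt k}+\frac nk\log\frac kn\right). \]
\end{theorem}

The condition $n=o(k)$ is necessary for the left-hand side to vanish uniformly, and for $n\ge\sqrt k$ the rate is optimal up to the logarithm (Section \ref{sec:sharp}). The threshold $n\asymp\sqrt k$ is felt on a finer scale. If $n^2/k\to\tau$, then in windows of relative size $1/n$ the passage from $LP$ to $J_kP$ becomes the heat operator $e^{-\tau\partial^2/2}$ (Theorem \ref{thm:heat}).

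These comparisons do not yet locate the zeros in terms of the zeros of $P$. We do so for random roots. The following is a special case of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:iid}
Let $\mu$ be a compactly supported probability measure on $\C$ whose potential $U(w):=\int\log|w-x|\,d\mu(x)$ is continuous. Let $P_n$ have $n$ independent roots with law $\mu$. If $k_n/n\to\infty$, for instance if $n\asymp\sqrt{k_n}$, then the empirical root measure of $J_{k_n}P_n(z/n)$ converges weakly in probability to $\frac1{2\pi}\Delta V$, where
\[ V(z):=\inf_\gamma\,\sup_{s\in\gamma}\,\big(U(zs)-\re s\big). \]
The infimum is over polygonal paths from $0$ that eventually follow the positive real axis to $+\infty$.
\end{theorem}

Theorem \ref{thm:main} also treats $k_n/n\to t<\infty$. It applies to characteristic polynomials of Ginibre, GUE and Haar unitary matrices, and to deterministic roots after a very small random perturbation. Some randomness is needed, as Section \ref{sec:legendre} shows. The question on analytic inputs is answered by Theorem \ref{thm:entire}.

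The oldest example in this subject is $f=e^z$, whose integrals are the tails of the exponential series studied by Szeg\H{o} \cite{Sz}. For random polynomials with independent coefficients, the limiting zeros are rotationally invariant and can be read from the sizes of the coefficients \cite{KZ}. This has been used for repeated differentiation \cite{FY,HK}. Hall, Ho, Jalowy and Kabluchko \cite{HHJK} extended it to a family of fractional operators that includes integration; see \cite{HP} for deterministic polynomials with asymptotically radial roots. For the general root distributions considered here, the sizes of the coefficients do not determine the limit.

The upper bound behind Theorem \ref{thm:iid} is the usual contour deformation. For the lower bound, we use the first-order differential equation satisfied by the Cauchy transform of a weight with rational logarithmic derivative. This equation goes back to Laguerre; see \cite{Mag}. We combine it with a small-ball estimate in the roots, a type of input familiar from work on critical points \cite{Kab}.

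Section \ref{sec:background} collects two integral formulas and some potential theory. Section \ref{sec:small} treats arbitrary polynomials with $n=o(k)$, Section \ref{sec:limit} treats random roots, and Section \ref{sec:entire} treats analytic functions. Examples are given in Section \ref{sec:examples}, and the appendix contains a topological lemma.

\section{Background and notation}\label{sec:background}

\subsection{Two averaging formulas}
Let $c_k:=\Gamma(k+1)e^kk^{-k}/2\pi$, so that $c_k=\sqrt{k/2\pi}\,(1+O(1/k))$ as $k\to\infty$. Put $v(u):=u-1-\log u$ for $\re u>0$. Laplace's integral for $1/\Gamma$ gives, for all $a,k>0$,
\begin{equation}\label{eq:laplace}
\gamma_j(k)=\frac{c_k}{i}\int_{a-i\infty}^{a+i\infty}e^{kv(u)}u^{-j}\,\frac{du}u .
\end{equation}
Let $m_k^+$ be the image of the complex measure $c_ke^{iky}(1+iy)^{-k-1}dy$ on the real line under $y\mapsto(1+iy)^{-1}$. Let $m_k^-$ be the law of $G/k$, where $G$ has the gamma distribution with shape $k+1$. The $j$-th moments of these measures are $\gamma_j(k)$ and $1/\gamma_j(k)$, respectively. Hence every polynomial $P$ satisfies
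\begin{equation}\label{eq:avg}
J_kP(z)=\int LP(uz)\,dm_k^+(u),\qquad LP(z)=\int J_kP(uz)\,dm_k^-(u).
\end{equation}

\begin{lemma}\label{lem:kernel}
There is an absolute constant $C$ such that, for $k\ge4$ and $0\le\lambda\le k/2$,
\[ \log\int e^{\lambda|u-1|}\,d|m_k^\pm|(u)\le C\left(\frac1k+\frac\lambda{\sqrt k}+\frac{\lambda^2}k\right). \]
\end{lemma}

\begin{proof}
Call the left-hand side $H(\lambda)$. For $m_k^+$, substitute $y=\tan\alpha$. Then $|u-1|=|\sin\alpha|\le|\alpha|$, and $|m_k^+|$ becomes $c_k\cos^{k-1}\alpha\,d\alpha$ on $(-\pi/2,\pi/2)$. Its mass is
\[ c_k\sqrt\pi\,\Gamma(k/2)/\Gamma((k+1)/2)=1+O(1/k). \]
Since $\cos\alpha\le e^{-\alpha^2/2}$, we also have $H(\lambda)\le C+\lambda^2/k$.

The measure $m_k^-$ has mass $1$, and
\[ \int e^{\pm\lambda(u-1)}dm_k^-=e^{\mp\lambda}(1\mp\lambda/k)^{-k-1}\le e^{1/2+2\lambda^2/k}. \]
So in both cases $0\le H(0)\le C/k$ and $H(\lambda)\le C+2\lambda^2/k$. This proves the claim for $\lambda\ge\sqrt k$. For $\lambda\le\sqrt k$, use the convexity of $H$ on $[0,\sqrt k]$.
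\end{proof}

\subsection{Logarithmic potentials}\label{sec:pot}
For a compactly supported probability measure $\mu$ and $\delta>0$, set
\[ U_\mu(w):=\int\log|w-x|\,d\mu(x),\qquad U_{\mu,\delta}(w):=\int\log\max(|w-x|,\delta)\,d\mu(x). \]
The truncated kernel is Lipschitz. Therefore, if $\mu_n\to\mu$ weakly with supports in a fixed disk, then $U_{\mu_n,\delta}\to U_{\mu,\delta}$ locally uniformly. If $U_\mu$ is continuous, then $U_{\mu,\delta}\downarrow U_\mu$ locally uniformly as $\delta\downarrow0$, by Dini's theorem.

We also use the compactness theorem \cite[Theorem 4.1.9]{Hor}. It says that a sequence of subharmonic functions on $\C$ that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function.

\section{Polynomials of sublinear degree}\label{sec:small}

\subsection{The global comparison}

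\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $(F,G)$ be either $(LP,J_kP)$ or $(J_kP,LP)$. Both polynomials have degree $n$, and $G(z)=\int F(uz)\,dm(u)$ for one of the measures in \eqref{eq:avg}. Let $z_1,\dots,z_n$ be the zeros of $F$, and put
\[ \rho_i:=\frac{|z|}{|z-z_i|},\qquad \rho_0:=\sqrt{k/n}\ge2,\qquad \bar\rho_i:=\min(\rho_i,\rho_0). \]
Then
\[ \frac{|F(uz)|}{|F(z)|}\le\prod_{i=1}^n(1+\rho_i|u-1|)\le e^{\lambda|u-1|}\prod_{i=1}^n\max(1,\rho_i/\rho_0), \]
where $\lambda:=\sum_i\bar\rho_i\le\sqrt{nk}\le k/2$. Since $\lambda^2\le n\sum_i\bar\rho_i^2$, Lemma \ref{lem:kernel} gives
\begin{equation}\label{eq:pointwise}
\frac1n\log^+\left|\frac{G(z)}{F(z)}\right|\le\frac Ck+\frac Cn\sum_{i=1}^n\left(\log^+\frac{\rho_i}{\rho_0}+\frac{\bar\rho_i}{\sqrt k}+\frac nk\bar\rho_i^2\right).
\end{equation}

Let $d\sigma:=dA/\pi(1+|z|^2)^2$ be the spherical probability measure, where $dA$ is area. We claim that $\sigma(\rho_i>T)\le4/T^2$ for all $T>0$. This is trivial for $T\le2$. For $T>2$, the inequality $\rho_i>T$ forces $|z-z_i|\le2|z_i|/T$ and $|z|\ge2|z_i|/3$. Therefore
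\[ \sigma(\rho_i>T)\le\frac{4|z_i|^2}{T^2(1+4|z_i|^2/9)^2}\le\frac9{4T^2}. \]
Integrating this tail bound yields
\[ \int\log^+\frac{\rho_i}{\rho_0}\,d\sigma\le\frac{2n}k,\qquad\int\bar\rho_i\,d\sigma\le4,\qquad\int\bar\rho_i^2\,d\sigma\le4+8\log\rho_0 . \]
We now integrate \eqref{eq:pointwise} for both choices of $(F,G)$ and add, obtaining
\[ \frac1n\int\left|\log\left|\frac{J_kP}{LP}\right|\right|d\sigma\le C\left(\frac1{\sqrt k}+\frac nk\log\frac kn\right). \]
The quotient $J_kP/LP$ has neither a zero nor a pole at infinity. So Green's formula on the sphere gives
\[ \int\varphi\,d(\mu_{J_kP}-\mu_{LP})=\frac1{2\pi n}\int\log\left|\frac{J_kP}{LP}\right|\Delta\varphi\,dA, \]
and the theorem follows.
\end{proof}

\subsection{The local picture when $n\asymp\sqrt k$}
For an entire function $F$ of exponential type and $\tau\ge0$, the heat operator is given by
\[ e^{-\tau\partial^2/2}F(x)=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty F(x-i\sqrt\tau s)\,e^{-s^2/2}\,ds . \]
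It is invertible on this class of functions, with inverse $e^{\tau\partial^2/2}$.

\begin{theorem}\label{thm:heat}
Let $P_n$ have degree $n$, and let $n^2/k_n\to\tau\in[0,\infty)$. Suppose that there are $z_n,b_n\in\C\setminus\{0\}$ and constants $A,B$ such that the functions
\[ F_n(x):=b_n\,LP_n(z_ne^{x/n}) \]
satisfy $|F_n(x)|\le Be^{A|x|}$ on $\C$ and converge locally uniformly to some $F\not\equiv0$. Then
\[ b_n\,J_{k_n}P_n(z_ne^{x/n})\longrightarrow e^{-\tau\partial^2/2}F(x) \]
locally uniformly. In particular, the zeros in the variable $x$ converge to those of $e^{-\tau\partial^2/2}F$.
\end{theorem}

The hypothesis holds along a subsequence whenever $|LP_n(z_n)|$ is at least a fixed fraction of the maximum of $|LP_n|$ on the circle $|z|=|z_n|$. Indeed, with $b_n=1/LP_n(z_n)$, the maximum principle inside and outside that circle gives $|F_n(x)|\le Be^{|x|}$, and Montel's theorem applies.

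\begin{proof}
Write $k=k_n$. By \eqref{eq:avg}, the function in question equals
\[ c_k\int_{-\infty}^\infty F_n\big(x-n\log(1+iy)\big)\,e^{iky}(1+iy)^{-k-1}dy . \]
Substitute $y=\tan\alpha$ and $\alpha=s/\sqrt k$. For fixed $s$, we have $n\log(1+iy)\to i\sqrt\tau s$ and $e^{iky}(1+iy)^{-k-1}\to e^{-s^2/2}$, while $c_k/\sqrt k\to1/\sqrt{2\pi}$.

Since $|\log(1+iy)|\le|\alpha|-\log\cos\alpha$, the integrand in $s$ is bounded for large $n$ by
\[ Ce^{A|x|+An|\alpha|}\cos^{k-1-An}\alpha\le Ce^{A|x|+A'|s|-s^2/4}, \]
with $A'$ independent of $n$. Dominated convergence proves the first claim. The second follows from Hurwitz's theorem.
\end{proof}

\section{The limiting root distribution}\label{sec:limit}

Throughout this section, $P_n(z)=\prod_{i=1}^n(z-X_i)$. The roots $X_i=X_{i,n}$ are random and may be dependent. We say that an event holds \textbf{with high probability} if its probability tends to $1$.

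\begin{assumption}\label{ass}
The roots satisfy the following conditions.
\begin{enumerate}[(1)]
\item There is $R$ such that $\max_i|X_i|\le R$ with high probability. Moreover, $\mu_{P_n}$ converges weakly in probability to a deterministic measure $\mu$ whose potential $U:=U_\mu$ is continuous.
\item For every $\eps>0$ and every choice of Borel functions $\zeta_i=\zeta_{i,n}$ of $(X_j)_{j\ne i}$,
\[ \sum_{i=1}^n\Prob\big(|X_i-\zeta_i|\le e^{-\eps n}\big)\longrightarrow0 . \]
\end{enumerate}
\end{assumption}

\begin{definition}
For $t\in(0,\infty]$ and $z\ne0$, let
\[ \Phi_z(s):=\begin{cases}U(tzs)+t\log|1-s|,&t<\infty,\\ U(zs)-\re s,&t=\infty.\end{cases} \]
A polygonal path starting at $0$ is \textbf{admissible} if it ends at its first visit to $1$ (when $t<\infty$), or if it eventually follows the positive real axis to $+\infty$ (when $t=\infty$). Set
\[ V_t(z):=\inf_{\gamma\text{ admissible}}\ \sup_{s\in\gamma}\Phi_z(s). \]
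\end{definition}

The function $V_t$ is finite and upper semicontinuous, and $V_t(z)\ge\Phi_z(0)=U(0)$.

\begin{theorem}\label{thm:main}
Suppose Assumption \ref{ass} holds. Let $k_n\in(0,\infty]$ satisfy $k_n/n\to t\in(0,\infty]$, and put $Q_n(z):=J_{k_n}P_n(z/n)$. Then $\nu_t:=\frac1{2\pi}\Delta V_t$ is a probability measure without atoms, and $\mu_{Q_n}\to\nu_t$ weakly in probability.
\end{theorem}

For finite $k_n$, the zeros of $z^{-k_n}I^{k_n}P_n(z)$ are $k_n/n$ times the zeros of $Q_n$.

\subsection{A contour identity}
Fix $\lambda\ne0$ and a monic polynomial $P$ with zeros $X_1,\dots,X_n$, and put $x_i:=X_i/\lambda$. We treat two cases together:
\[ \omega(s):=(1-s)^{k-1},\ \ b:=1\quad(1<k<\infty);\qquad \omega(s):=e^{-ns},\ \ b:=+\infty\quad(k=\infty). \]
Define
\[ f(s):=\omega(s)P(\lambda s),\qquad\Lambda:=\int_0^bf(s)\,ds,\qquad\Lambda_i:=\int_0^b\frac{f(s)}{s-x_i}\,ds . \]
Let $A_0:=f(0)$. Let $A_1:=(k-1)\int_0^1f(s)(s-1)^{-1}ds$ if $k<\infty$, and $A_1:=0$ otherwise. Finally, set
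\[ W(x):=\frac{A_0}x+\frac{A_1}{x-1}+\sum_{i=1}^n\frac{\Lambda_i}{x-x_i}. \]

\begin{lemma}\label{lem:identity}
Let $\Gamma$ be a positively oriented smooth Jordan curve that surrounds $0$ and avoids the points $x_i$. If $k<\infty$, assume that $1$ lies outside $\Gamma$, and use the branch of $\omega$ with $\omega(0)=1$. Then
\begin{equation}\label{eq:contour}
\oint_\Gamma\frac{W(x)}{f(x)}\,dx=2\pi i .
\end{equation}
Moreover, $A_0=n\Lambda-\sum_i\Lambda_i$ if $k=\infty$, while for $k<\infty$,
\begin{equation}\label{eq:residues}
A_0=(n+k)\Lambda+\sum_i(x_i-1)\Lambda_i,\qquad A_1=-A_0-\sum_i\Lambda_i .
\end{equation}
\end{lemma}

\begin{proof}
The logarithmic derivative $r:=f'/f$ equals $\sum_i(s-x_i)^{-1}+(k-1)(s-1)^{-1}$ if $k<\infty$, and $\sum_i(s-x_i)^{-1}-n$ if $k=\infty$. The formulas for $A_0$ and $A_1$ follow from $\int_0^bf'=-f(0)$ and, for $k<\infty$, from $\int_0^1((s-1)f)'=f(0)$.

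For $x\notin[0,b]$, let $K(x):=\int_0^bf(s)(s-x)^{-1}ds$. Integration by parts gives
\[ K'(x)=-\frac{f(0)}x+\int_0^b\frac{f(s)r(s)}{s-x}\,ds . \]
Consequently,
\[ r(x)K(x)-K'(x)=\frac{f(0)}x+\int_0^bf(s)\,\frac{r(x)-r(s)}{s-x}\,ds=W(x). \]
Thus $W/f=-(K/f)'$ locally off $[0,b]$, for any branch of $f$.

Suppose first that no $x_i$ lies on $[0,b]$. Near each $x_i$ inside $\Gamma$, the function $W/f$ is the derivative of a meromorphic function, so its residue there vanishes. The only other pole inside $\Gamma$ is at $0$, with residue $A_0/f(0)=1$. This proves \eqref{eq:contour} in this case. The general case follows because the integral is continuous in the $x_i$ while they stay off $\Gamma$.
\end{proof}

\subsection{Convergence of potentials}

\begin{proposition}\label{prop:pointwise}
In the setting of Theorem \ref{thm:main}, assume that $k_n=\infty$ for all $n$ if $t=\infty$. Then, for each $z\ne0$, we have $\frac1n\log|Q_n(z)|\to V_t(z)$ in probability.
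\end{proposition}

\begin{proof}
We use the notation above with $P=P_n$ and $k=k_n$. Take $\lambda=kz/n$ if $t<\infty$, and $\lambda=z$ if $t=\infty$. By \eqref{eq:J}, $Q_n(z)$ equals $k\Lambda$ or $n\Lambda$, respectively. It therefore suffices to estimate $\Lambda$. Write $V=V_t(z)$ and fix $\eps>0$. Constants below may depend on $z$ and $\eps$, but not on $n$.

\emph{Upper bound.} Choose an admissible path $\gamma$ on which $\Phi_z\le V+\eps$. We have $\Lambda=\int_\gamma f$, with $\omega$ continued along $\gamma$. For $k=\infty$, this is Cauchy's theorem. For $k<\infty$, it holds because $f$ has a primitive of the form $(1-s)^k$ times a polynomial, and every branch of this primitive vanishes at $1$.

On any fixed compact set, Section \ref{sec:pot} shows that $\frac1n\log|P_n|\le U_{\mu_{P_n},\delta}\le U+\eps$ with high probability, provided $\delta$ is small. Hence $|f|\le e^{n(V+3\eps)}$ on any fixed compact part of $\gamma$ that omits the endpoint $b$.

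The remaining part of $\gamma$ can be chosen to contribute at most $e^{nV}$. For $t<\infty$, this follows from $|f(s)|\le C^n|1-s|^{k-1}$ near $1$. For $t=\infty$, it follows from $|f(s)|\le(|zs|+R)^ne^{-ns}$ for large real $s$. Thus $|\Lambda|\le Ce^{n(V+3\eps)}$ with high probability.

\emph{The residues of $W$ are small.} The function $f(s)/(s-x_i)$ does not depend on $X_i$. Writing $f=(s-x_i)\cdot f/(s-x_i)$, we find that $\Lambda=\Lambda_i'-x_i\Lambda_i$, where $\Lambda_i$ and $\Lambda_i'$ are functions of the other roots. If $\Lambda_i\ne0$, it follows that
\[ |\Lambda|=|\Lambda_i|\,|X_i-\zeta_i|/|\lambda|,\qquad\zeta_i:=\lambda\Lambda_i'/\Lambda_i . \]
Now apply Assumption \ref{ass}(2), followed by the formulas for $A_0$ and $A_1$ in Lemma \ref{lem:identity}. With high probability,
\begin{equation}\label{eq:small}
\max_i|\Lambda_i|\le Ce^{\eps n}|\Lambda|,\qquad|A_0|+|A_1|\le Cne^{\eps n}|\Lambda| .
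\end{equation}

\emph{Choice of the contour.} Lemma \ref{lem:barrier} provides a univalent map $\psi$ and radii $r_1<r_2$ with the following properties. The curves $\Gamma_r:=\psi(\{|\xi|=r\})$, for $r\in[r_1,r_2]$, surround $0$. They leave $1$ outside if $t<\infty$. Finally, $\Phi_z>V-\eps$ on their union $E$.

The function $|\psi^{-1}|$ is Lipschitz on the compact set $E$. Extend it to an $M$-Lipschitz function $\ell$ on $\C$. Then $|\ell(x)-r|\le M\dist(x,\Gamma_r)$, and so, for every $x\in\C$,
\[ \frac1{r_2-r_1}\int_{r_1}^{r_2}\log^+\frac\delta{\dist(x,\Gamma_r)}\,dr\le\frac{2M\delta}{r_2-r_1}. \]
Fix $\delta>0$ so that the right-hand side is at most $\eps$. Averaging over the roots, we find a radius $r$, depending on the roots, with
\begin{equation}\label{eq:goodr}
\frac1n\sum_{i=1}^n\log^+\frac\delta{\dist(x_i,\Gamma_r)}\le\eps .
\end{equation}
In particular, $|s-x_i|\ge\delta e^{-\eps n}$ for all $s\in\Gamma_r$ and all $i$. Next, we have the identity
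\[ \frac1n\log|P_n(\lambda s)|=U_{\mu_{P_n},|\lambda|\delta}(\lambda s)-\frac1n\sum_{i=1}^n\log^+\frac\delta{|s-x_i|}. \]
The parameter $\lambda$ converges to a nonzero limit. By Section \ref{sec:pot}, the first term on the right is therefore at least $U(\lambda s)-\eps$ on $E$, with high probability. Together with \eqref{eq:goodr}, this gives $|f|\ge e^{n(V-4\eps)}$ on $\Gamma_r$ with high probability.

\emph{Lower bound.} The curves $\Gamma_r$ have bounded length. They stay at a positive distance from $0$, and also from $1$ if $t<\infty$. By \eqref{eq:small}, we have $|W|\le Cne^{2\eps n}|\Lambda|$ on $\Gamma_r$. The identity \eqref{eq:contour} now yields
\[ 2\pi\le Cn\,|\Lambda|\,e^{-n(V-6\eps)} \]
with high probability. Since $\eps$ was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $t=\infty$, Theorem \ref{thm:uniform} applied to $P_n(\cdot/n)$ allows us to assume that $k_n=\infty$. Let $u_n:=\frac1n\log|Q_n|$. Since $j!\,\gamma_j(k_n)\le n^j$ for $j\le n$, we have $u_n(z)\le\log(|z|+R)$ whenever all roots of $P_n$ have modulus at most $R$.

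By Proposition \ref{prop:pointwise} and Fubini's theorem, every subsequence has a further subsequence along which, almost surely, this bound holds eventually and $u_n\to V_t$ almost everywhere. Along it, the compactness theorem shows that $u_n\to V_t$ in $L^1_{\rm loc}$, and that $V_t$ agrees almost everywhere with a subharmonic function. Taking Laplacians, we get $\mu_{Q_n}\to\nu_t$ vaguely.

Every admissible path meets the circle $|s|=1/2$, so $V_t(z)\ge\log|z|-C$ for large $|z|$. We also have $V_t\le\log(|z|+R)$ almost everywhere. Hence $\nu_t$ has mass $1$, and the convergence is weak. Finally, $\nu_t$ has no atoms because $V_t\ge U(0)$.
\end{proof}

\section{Analytic functions}\label{sec:entire}

Recall that $v(u)=u-1-\log u$. Let $h(x):=(e^{2(x-1)}-x^2)^{1/2}$, which is increasing for $x\ge1$. Define
\[ \mathcal R:=\{u:\re u>1,\ \re v(u)>0\}=\{x+iy:x>1,\ |y|<h(x)\}. \]
This is the region to the right of the unbounded branch of Szeg\H{o}'s curve. If $u\in\overline{\mathcal R}$ and $\lambda>1$, then $\re v(\lambda u)\ge\re v(u)+\lambda-1-\log\lambda>0$. Thus
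\begin{equation}\label{eq:star}
\lambda\overline{\mathcal R}\subset\mathcal R\qquad(\lambda>1).
\end{equation}
It follows that $T:=\{0\}\cup\{1/u:u\in\overline{\mathcal R}\}$ is compact and star-shaped about $0$. It contains $1$ and lies in the closed unit disk.

Let $f$ be entire of exponential type $\theta$, so that the series $Lf$ converges for $|z|<1/\theta$. Let $S$ be the largest open set, star-shaped about $0$, to which $Lf$ continues analytically. Define
\[ \mathcal D:=\{z\in\C:zT\subset S\}. \]
This set is open, contains the disk $|z|<1/\theta$, and is contained in $S$. It plays the role that Borel's polygon plays for Borel summation \cite{Har}.

\begin{theorem}\label{thm:entire}
Let $f$ be analytic near $0$, and let $k\to\infty$ through the reals.
\begin{enumerate}[(1)]
\item Suppose that, along some sequence $k\to\infty$, the series $J_kf$ converge and are uniformly bounded on a fixed disk about $0$. Then $f$ is entire of exponential type.
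\item If $f$ is entire of exponential type, then $J_kf\to Lf$ locally uniformly on $\mathcal D$. If also $f\not\equiv0$, the zeros of $J_kf$ in $\mathcal D$ converge to those of $Lf$.
\item In that case, $\mathcal D$ is the interior of the set on which $J_kf$ converges. For every $z\notin\overline{\mathcal D}$, we have $\limsup_{k\to\infty}|J_kf(z)|^{1/k}>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), Cauchy's estimate gives $j!\,|a_j|\gamma_j(k)\le Mr^{-j}$, with $M$ and $r$ independent of $j$ and $k$. Letting $k\to\infty$ gives $|a_j|\le Mr^{-j}/j!$.

Now assume that $f$ has type $\theta$. For $a>\max(1,\theta|z|)$, we may sum \eqref{eq:laplace} over $j$ to get
\begin{equation}\label{eq:bromwich}
J_kf(z)=\frac{c_k}i\int_{a-i\infty}^{a+i\infty}e^{kv(u)}Lf(z/u)\,\frac{du}u .
\end{equation}

For (2), let $z$ range over a compact subset of $\mathcal D$, and fix one value of $a$ for all these $z$. By compactness, there is $\eta>0$ such that $z/u\in S$ for every $u$ in
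\[ B:=\{x+iy:1\le x\le a,\ |y|\le h(x)+\eta\}. \]
In \eqref{eq:bromwich}, replace the right side of $B$ by the rest of its boundary. The segment from $1-i\eta$ to $1+i\eta$ contributes the integral of $Lf(uz)$ against the restriction of $m_k^+$ to $|y|\le\eta$. The measure $m_k^+$ has total mass $1$ and, by Lemma \ref{lem:kernel}, has bounded variation and concentrates at $1$. So this contribution tends to $Lf(z)$ uniformly.

On the rest of the contour, $\re v\le-c$ for some $c>0$, the function $Lf(z/u)$ is bounded, and $|e^{v(u)}/u|$ is integrable. That part is therefore $O(\sqrt k\,e^{-ck})$. Hurwitz's theorem gives the statement about zeros.

For (3), we first check that $v$ maps $\mathcal R$ conformally onto the right half-plane. On the convex set $\re u>1$, we have $\re v'=\re(1-1/u)>0$, so $v$ is injective there. Also, $v(u)\to\infty$ as $u\to\infty$, and $\re v\le0$ on the line $\re u=1$. Hence the image of $\re u>1$ has no boundary point in the right half-plane. Since the image meets that half-plane, it contains it.

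Suppose that $z\ne0$ and $\limsup|J_kf(z)|^{1/k}\le1$. The quantity $J_kf(z)$ is bounded for $k$ in bounded intervals, because $\gamma_j(k)$ increases with $k$. Hence
\[ \mathcal H(p):=\int_0^\infty ke^{-kp}\,\frac{J_kf(z)}{2\pi c_k}\,dk \]
is analytic for $\re p>0$. For real $p>a$, insert \eqref{eq:bromwich}. The double integral converges absolutely, since $\int|du|/(|u|\log^2|u|)$ is finite along the line $\re u=a$. We obtain
\[ \mathcal H(p)=\frac1{2\pi i}\int_{a-i\infty}^{a+i\infty}\frac{Lf(z/u)}{(p-v(u))^2}\,\frac{du}u . \]
Close the contour to the right. The only pole is the point $u_p>a$ with $v(u_p)=p$. Using $du/u=dv/(u-1)$, we find
\[ \mathcal H(p)=-g'(p),\qquad g(p):=\frac{Lf(z/u_p)}{u_p-1}. \]
So $g$ continues analytically to the right half-plane.

The function $(u-1)g(v(u))$ is then analytic on $\mathcal R$. It agrees with $Lf(z/u)$ for large real $u$, and hence on the connected set $\mathcal R\cap\{|u|>a\}$. Therefore $Lf$ continues to
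\[ \{w:|w|<|z|/a\}\cup\{z/u:u\in\mathcal R\}. \]
By \eqref{eq:star}, this set is star-shaped and contains $rzT$ for all $0<r<1$. Thus $rz\in\mathcal D$ for all such $r$, and in particular $z\in\overline{\mathcal D}$.

Finally, if $z\neq0$ is interior to the set of convergence, we apply this conclusion to $(1+\eps)z$ for small $\eps>0$ and get $z\in\mathcal D$.
\end{proof}

For $f=e^z$, we have $Lf=1/(1-z)$ and $\mathcal D=\C\setminus\overline{\mathcal R}$, in agreement with \cite{Sz}.

\section{Consequences and examples}\label{sec:examples}

\subsection{Models satisfying Assumption \ref{ass}}
Condition (1) is standard in each of the following cases, so we verify (2).

\emph{Independent roots.} Let $\mu$ be as in Theorem \ref{thm:iid}. For $r<1$,
\[ \tfrac12\log(1/r)\,\mu(\{x:|x-\zeta|\le r\})\le U_{\mu,\sqrt r}(\zeta)-U_\mu(\zeta). \]
As $r\to0$, the right-hand side tends to $0$ uniformly for $\zeta$ in a bounded neighborhood of the support. Taking $r=e^{-\eps n}$ gives (2). This proves Theorem \ref{thm:iid}.

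\emph{Perturbed deterministic roots.} Start with any deterministic roots satisfying (1). Add independent errors, uniform in a disk of radius $\delta_n$, where $\delta_n\to0$ and $\log\delta_n=o(n)$. The sum in (2) is then at most $ne^{-2\eps n}\delta_n^{-2}$.

\emph{Random matrices.} Consider the eigenvalues, in random order, of a normalized complex Ginibre matrix, a normalized GUE matrix, or a Haar unitary matrix. Their joint density is proportional to $\prod_{i<j}|X_i-X_j|^2\prod_iw(X_i)$ for a weight $w$ on the plane, line or circle. Given the other eigenvalues, $X_i$ has density $|p|^2w/\int|p|^2w$ for some polynomial $p$ of degree $n-1$. By the Cauchy--Schwarz inequality in an orthonormal basis of polynomials, this is at most the one-point intensity. That intensity is $O(n)$ in all three cases, so the sum in (2) is $O(n^2e^{-\eps n})$.

\subsection{Rotationally invariant measures}
In the radial case, the limit can be written in terms of quantile functions. It agrees with what the coefficient method of \cite{KZ,HHJK} predicts.

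\begin{corollary}
In Theorem \ref{thm:main}, suppose that $\mu$ is rotationally invariant, and let $q$ be the quantile function of $|X|$ for $X\sim\mu$. Put $q_t(y):=q(y)(1+y/t)/y$. Then
\[ V_t(z)=U(0)+\max_{0\le x\le1}\int_0^x\log\frac{|z|}{q_t(y)}\,dy . \]
If $q_t$ is nondecreasing, it is the radial quantile function of $\nu_t$. If $q_t$ is nonincreasing, $\nu_t$ is uniform on the circle of radius $\exp\int_0^1\log q_t$.
\end{corollary}

\begin{proof}
An admissible path meets every circle $|s|=r$ with $0<r<b$, and on such a circle $\Phi_z$ is smallest at $s=r$. So the straight path is optimal. Next,
\[ U(w)=\int_0^1\log\max(|w|,q(y))\,dy=U(0)+\max_{0\le x\le1}\int_0^x\log\frac{|w|}{q(y)}\,dy . \]
We interchange the maxima over $s$ and $x$, and use
\[ \max_{0<s<1}\big(x\log(ts)+t\log(1-s)\big)=\int_0^x\log\frac y{1+y/t}\,dy\qquad(x>0). \]
For $t=\infty$, the corresponding identity is $\max_{s>0}(x\log s-s)=\int_0^x\log y\,dy$. This gives the formula for $V_t$.

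If $q_t$ is nondecreasing, then $V_t(z)=U(0)+\int_0^1\log^+(|z|/q_t(y))\,dy$. If $q_t$ is nonincreasing, the maximum is attained at $x=0$ or $x=1$. The last two claims follow.
\end{proof}

For the Ginibre ensemble, $q(y)=\sqrt y$, and $q_t$ is nonincreasing exactly when $t\ge1$. In that range, the circular law is carried to the uniform measure on the circle of radius $e^{-1/2}(1+1/t)^{1+t}$. In particular, when $n\asymp\sqrt k$, the nontrivial zeros of the $k$-fold integral of the characteristic polynomial concentrate on the circle of radius $\sqrt e\,k/n$.

\subsection{Sharpness of the two thresholds}\label{sec:sharp}
Let $P(z)=z^n/n!-1$. Then $LP=z^n-1$ and $J_kP=\gamma_n(k)z^n-1$. The zeros of $J_kP$ lie on the circle of radius
\[ \exp\Big(\frac1n\sum_{i=1}^n\log(1+i/k)\Big)\ge\exp\big(\tfrac14\min(1,n/k)\big). \]
With $\varphi=|z|^2/(1+|z|^2)$, the left-hand side in Theorem \ref{thm:uniform} is therefore at least $c\min(1,n/k)$ for an absolute constant $c>0$. In Theorem \ref{thm:heat}, with $z_n=b_n=1$, we have $F(x)=e^x-1$, and the limit is $e^{x-\tau/2}-1$. So the zeros move by a positive fraction of their spacing as soon as $\tau>0$.

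\subsection{The role of randomness}\label{sec:legendre}
Let $P_n$ be the monic multiple of $\frac{d^n}{dz^n}[z^n(z-1)^n]$, a shifted Legendre polynomial. Its root measures converge to the arcsine law on $[0,1]$, whose potential is continuous. So Assumption \ref{ass}(1) holds. However, $I^nP_n$ is a multiple of $z^n(z-1)^n$, and hence $\mu_{Q_n}=\delta_1$ for $k_n=n$. Since $\nu_1$ has no atoms, Assumption \ref{ass}(2) cannot be omitted. By contrast, perturbing these roots independently at scale $e^{-\sqrt n}$ produces the limit $\nu_1$.

\appendix

\section{Separating curves}

\begin{lemma}\label{lem:barrier}
Let $z\ne0$, $t\in(0,\infty]$ and $\eps>0$. There are radii $0<r_1<r_2<1$ and a univalent map $\psi$ on the unit disk with $\psi(0)=0$ such that
\[ \Phi_z(\psi(\xi))>V_t(z)-\eps\qquad(r_1\le|\xi|\le r_2). \]
If $t<\infty$, then $\psi$ can be chosen to omit the value $1$.
\end{lemma}

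\begin{proof}
Write $V=V_t(z)$ and $\Phi=\Phi_z$. If $\Phi(0)>V-\eps$, take $\psi(\xi)=\eta\xi$ with $\eta$ small.

Otherwise, choose $c\in(V-\eps,V)$, and let $D$ be the component of the open set $\{\Phi<c\}$ that contains $0$. Since $c<V$, no admissible path lies in $D$. If $t<\infty$, this means that $1\notin D$. In that case $D$ is also bounded, because $\Phi(s)\to\infty$ as $s\to\infty$.

We claim that $D$ is bounded for $t=\infty$ as well. For large $|s|$, the inequality $\Phi(s)<c$ forces $\re s>0$, and the derivative of $\Phi$ in the positive real direction is $-1+O(1/|s|)$. So if $D$ were unbounded, it would contain a horizontal ray pointing to the right. Far along this ray, we could move vertically to the real axis and then continue to $+\infty$, without leaving $\{\Phi<c\}$. This would produce an admissible path in $D$, a contradiction.

The function $\Phi$ is subharmonic. By the maximum principle, the interior of every Jordan curve in $D$ lies in $D$, so $D$ is simply connected. Let $\psi$ be a Riemann map onto $D$ with $\psi(0)=0$. As $|\xi|\to1$, the point $\psi(\xi)$ approaches the compact set $\partial D$, on which $\Phi=c>V-\eps$. By continuity, any $r_1<r_2$ sufficiently close to $1$ will do.
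\end{proof}

\end{document}
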